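# A Nearly Linear Scaling Method for the Forces in the $N$-Body Dielectric Spheres Problem with Arbitrary Radii, Gaps and Dielectric Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article concerns the cost of computing the electrostatic forces between $N$ charged dielectric spheres that polarise one another. The known linear scaling theorem for this problem assumes uniform bounds on the radii, the gaps and the dielectric constants. We remove all three assumptions. We give an algorithm that computes the force on every sphere to $L$ binary digits in an expected number $N L^{O(1)}$ of arithmetic operations, whenever the data lie in the range of $L$-digit numbers. The cost is thus polylogarithmic in the accuracy, the ratio of the radii and the dielectric contrast. It does not depend on the gaps, and the spheres may touch. The method combines an exponentially convergent partition of unity discretisation with a resistor network preconditioner whose condition number is bounded by an absolute constant.

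## 1. Introduction

The fast multipole method [12] evaluates the Coulomb forces between $N$ point charges to high accuracy in nearly linear time. The particles in colloids, charged powders and nanoparticle crystals are polarisable, however. Their forces are not sums of pair interactions and must be extracted from the solution of a transmission problem. The basic model is a collection of homogeneous dielectric spheres.

For this model, Lindgren et al. [18] introduced a Galerkin method based on spherical harmonics, which was analysed in [5, 13]. Hassan and Stamm [14] proved that it is *linear scaling in accuracy* for the forces, meaning that $O(N)$ operations achieve a fixed average error. Their theorem concerns families of configurations in which

- **A1:** the radii are bounded above and below;
- **A2:** the gaps between the spheres are bounded below;
- **A3:** the dielectric constants are bounded above and below.

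These assumptions exclude the situations in which polarisation is strongest: aggregates in contact, small grains or ions next to large particles, and nearly metallic particles. The restriction is real. Test 2 of [14] shows the method failing for a small sphere near a large one, and Remark 4.5 below shows that the degree must grow in proportion to the ratio of the radii.

Several methods address close particles. Among them are hybrids of images and multipoles [9, 11], image-enhanced fundamental solutions for the related Stokes problem [6], and high-order finite elements for perfect conductors [16]. We know of no method for which the total cost has been proved to be nearly linear in $N$ and polylogarithmic in the remaining parameters.

In this work we prove such a bound (Theorem 4.1). Let $\Lambda$ bound the extent of the system, the charge data, and the radii and dielectric constants together with their inverses. Then **all $N$ forces can be computed, each with error at most $\varepsilon$, in $N(\log(\Lambda/\varepsilon))^{O(1)}$ expected operations, for every arrangement of non-overlapping spheres.** Up to the power of the logarithm, this is the guarantee that fast summation provides for point charges.

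The proof has three parts.

1. An octree with $O(N\log(\Lambda/\varepsilon))$ leaves is built so that near each leaf the medium is an analytic image of at most three flat layers. There the potential is an analytic function plus two explicit kink functions with analytic amplitudes. The radius of analyticity is a fixed multiple of the leaf size, whatever the contrast and however thin the gap.
2. The local approximations are glued by a partition of unity, and their mismatch is penalised. The resulting system is preconditioned, with bounded condition number, by local solves and one graph Laplacian.
3. A commutator estimate shows that opening all contacts slightly changes the forces only slightly, with a constant polynomial in $\Lambda$.

Several tools are borrowed. The partition of unity method is due to Melenk and Babuška [19], kink enrichment comes from the extended finite element method [21], and our penalty is related to the ghost penalty [7]. The analyticity proof uses Angenent's parameter trick [1]. Network approximations of high-contrast media go back to [2, 4], and contrast-robust two-level preconditioners appear in [10]. Laplacian solvers [20] were applied to finite element systems in [3]. The boundedness of the field at contact, for fixed contrast, is due to Li and Vogelius [17].

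The article is organised as follows. Section 2 fixes the setting and recalls two known results. Section 3 defines the exact and approximate forces. Section 4 states the main results and proves the error estimate. Section 5 presents the solution strategy and bounds its cost, and Section 6 concludes. Appendix A treats touching spheres.

## 2. Problem Setting and Previous Results

### 2.1. Setting and Basic Notions

Let $\Omega_i=B(\mathbf x_i,r_i)\subset\mathbb R^3$, $i=1,\dots,N$, be pairwise disjoint open balls, whose closures may touch. Let $\Omega_0$ be the complement of their closures. We call $\Omega_0,\dots,\Omega_N$ the *phases*. The dielectric constant $\kappa$ equals $\kappa_k>0$ in $\Omega_k$, and we normalise $\kappa_0=1$. On the sphere $\partial\Omega_i$, the symbol $\kappa$ means $\kappa_i$.

**Definition 2.1.** Let $L\ge2$ be an integer. A configuration has *range $L$* if, for every $i$,
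$$|\mathbf x_i|\le 2^L,\qquad 2^{-L}\le r_i\le 2^L,\qquad 2^{-L}\le\kappa_i\le 2^L,$$
and the free charge $\sigma$ on $\partial\Omega_i$ is a polynomial in $(x-\mathbf x_i)/r_i$ of degree at most $L$ with coefficients bounded by $2^L$. It is *$L$-separated* if in addition all gaps $|\mathbf x_i-\mathbf x_j|-r_i-r_j$ are at least $2^{-L}$.

Every configuration with polynomial free charges has range $L$ for some $L$. We allow $\kappa_i=1$, so point charges outside the particles are included as small, uniformly charged, non-polarisable spheres.

**Notation.** The letters $C,c$ denote positive absolute constants. Comparing volumes gives $N\le2^{CL}$. An *operation* is an exact addition, subtraction, multiplication, division or comparison of real numbers, or the drawing of a random number.

### 2.2. The Electrostatic Interaction Problem

Set $a(v,w)=\int\kappa\nabla v\cdot\nabla w$, $a(v)=a(v,v)$ and $f(v)=\sum_i\int_{\partial\Omega_i}\sigma v$. The potential $u\in\dot H^1(\mathbb R^3)$ is defined by
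$$a(u,v)=f(v)\qquad\text{for all } v\in\dot H^1(\mathbb R^3).\tag{2.1}$$
The factor $4\pi$ of [14] has been absorbed in $\sigma$.

Let $\partial\Omega$ be the disjoint union of the spheres. Let $\mathcal S$ be the single layer potential with kernel $1/(4\pi|x-y|)$, and let $\mathcal V$ be its trace. On spherical harmonics of degree $\ell$ on $\partial\Omega_i$, the interior Dirichlet-to-Neumann map $\mathrm{DtN}$ acts as $\ell/r_i$. Let $P$ act there as $(\ell+\frac12)/r_i$, and equip $H^s(\partial\Omega)$ with the norm $\|\mu\|_s=\|P^s\mu\|_{L^2(\partial\Omega)}$. Then $u=\mathcal S\nu$, where the induced charge $\nu$ solves
$$\mathcal T\nu:=\nu+(\kappa-1)\,\mathrm{DtN}\,\mathcal V\nu=\sigma.\tag{2.2}$$

**Lemma 2.2.** *For every configuration of range $L$, the operator $\mathcal T$ is invertible on $H^{-1/2}(\partial\Omega)$, and*
$$\|\mathcal V\mu\|_{1/2}+\|\mathcal T^{-1}\mu\|_{-1/2}\le2^{CL}\|\mu\|_{-1/2}.$$
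*Moreover $\|\nabla u\|_{L^2}+\|u\|_{L^6}\le2^{CL}$, and $|u|+|x||\nabla u|\le2^{CL}/|x|$ for $|x|\ge2^{L+2}$.*

*Proof.* The least Dirichlet energy of an extension to $\mathbb R^3$ of a function $\lambda$ on one sphere is $2\|\lambda\|_{1/2}^2$. Hence $\|v|_{\partial\Omega}\|_{1/2}^2\le N\|\nabla v\|_{L^2}^2$. The Lax–Milgram lemma now bounds both $\mathcal S\mu$ and the solution $w$ of (2.1) with free charge $\mu$. By Green's formula in each ball, $-\Delta w$ is the surface charge $\mu-(\kappa-1)\mathrm{DtN}\,w$, which is the unique solution of $\mathcal T\nu=\mu$. The last claims follow from Sobolev's inequality and $u=\mathcal S\nu$. ∎

### 2.3. Previous Results

**Theorem 2.3 (Spielman and Teng [20]).** *There is a randomised algorithm that, given a positive definite, symmetric, weakly diagonally dominant matrix $\mathsf G$ with $n\ge2$ non-zero entries, a vector $\mathbf r$ and $\epsilon\in(0,\frac12)$, returns $\mathbf y$ with $\|\mathbf y-\mathsf G^{-1}\mathbf r\|_{\mathsf G}\le\epsilon\|\mathsf G^{-1}\mathbf r\|_{\mathsf G}$ in expected time $O(n\log^Cn\log(1/\epsilon))$.*

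**Theorem 2.4 (Cauchy–Kovalevskaya, see [15, Chapter 3]).** *Consider a linear homogeneous second order equation, solved for $\partial_3^2w$, whose coefficients are holomorphic and bounded by $C_0$ in the complex ball $|y|<\varrho$. Let Cauchy data on $y_3=0$ be holomorphic and bounded by $X$ in that ball. Then there is a solution, holomorphic and bounded by $C'X$ in $|y|<\varrho'$, where $\varrho'>0$ and $C'$ depend only on $\varrho$ and $C_0$.*

## 3. Definition of the Exact and Approximate Electrostatic Forces

### 3.1. The Exact Forces

Let $\phi_i$ be the single layer potential of the part of $\nu$ carried by the spheres other than $\partial\Omega_i$. As in [14], the force on $\Omega_i$ and the energy are
$$F_i=-\int_{\partial\Omega_i}\nu\,\nabla\phi_i,\qquad\mathcal E=\tfrac12f(u).\tag{3.1}$$
The trace of $\nabla\phi_i$ is taken from inside $\Omega_i$. The following result is proved in Appendix A.

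**Proposition 3.1 (Contact).** *The forces (3.1) are well defined for every configuration of range $L$. If all centres $\mathbf x_i$ are replaced by $(1+\delta)\mathbf x_i$, with $0\le\delta\le1$, then each force and the energy change by at most $2^{CL}\delta$.*

It therefore suffices to treat separated configurations, and **in the rest of Section 3, in Section 4.2 and in Sections 5.1 and 5.2 the configuration is $L$-separated.**

Let $T(v)=\nabla v\otimes\nabla v-\frac12|\nabla v|^2I$ be the Maxwell stress, so that $\operatorname{div}T(v)=\Delta v\,\nabla v$. Insert $u=\phi_i+(u-\phi_i)$. The two pure terms have zero flux through the outer side of $\partial\Omega_i$, and the mixed term has flux $F_i$. Integration by parts gives
$$F_i=-\int_{\Omega_0}T(u)\nabla\chi\tag{3.2}$$
for every compactly supported Lipschitz function $\chi$ that equals $1$ on $\partial\Omega_i$ and $0$ on the other spheres.

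### 3.2. An Octree Adapted to the Particles

Define
$$q_i(x)=\frac{(x-\mathbf x_i)\cdot(x-\mathbf x_i)-r_i^2}{2r_i},\qquad q_i^-=\min(q_i,0),\qquad g_{ij}=q_i+q_j,\qquad z_{ij}=\frac{r_j\mathbf x_i+r_i\mathbf x_j}{r_i+r_j}.$$
Completing the square shows that
$$g_{ij}(x)=\gamma_{ij}+\frac{r_i+r_j}{2r_ir_j}(x-z_{ij})\cdot(x-z_{ij}),\qquad\gamma_{ij}=\frac{|\mathbf x_i-\mathbf x_j|^2-(r_i+r_j)^2}{2(r_i+r_j)}\ge2^{-L}.\tag{3.3}$$

Let $K$ be a large absolute constant, which will be fixed after Lemma 4.6. The constants $C,c$ may depend on $K$, but those implied by $O(1/K)$ do not.

**Definition 3.2.** Let $J(z,\rho)$ be the set of $i\ge1$ such that $\overline{\Omega_i}$ meets $\overline{B(z,\rho)}$. The ball $B(z,\rho)$ is *simple* if $r_i\ge K\rho$ for all $i\in J(z,\rho)$, and $|z-z_{ij}|\ge K\rho$ for all distinct $i,j\in J(z,\rho)$.

By the triangle inequality, a ball contained in a simple ball is simple.

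Let $m\ge3$ be an integer, $R=2^{mL}$ and $Q_0=[-R,R]^3$. Starting from $Q_0$, split a cube $Q$ with centre $z_Q$ and side $h_Q$ into eight unless $B(z_Q,Kh_Q)$ is simple. The unsplit cubes are the *leaves*. Write $J_Q=J(z_Q,Kh_Q)$, and let $\omega_Q$ and $\omega_Q^*$ be the open cubes with centre $z_Q$ and sides $2h_Q$ and $8h_Q$. A leaf is *inner* if $\omega_Q^*\subset Q_0$, and *outer* otherwise. Constants that depend on $m$ are written $C_m$.

**Lemma 3.3.**

*(a) Every leaf has $|J_Q|\le2$ and $h_Q\ge c2^{-L}$.*

*(b) If $\omega_Q^*$ meets $\omega_{Q'}^*$, then $h_{Q'}\le2h_Q$. Hence each $\omega_Q^*$ meets at most $C$ others.*

*(c) There are at most $C_mNL$ leaves. The tree, the sets $J_Q$ and the lists of overlaps can be found in $C_mNL^2$ operations.*

*(d) Outer leaves satisfy $h_Q\ge cR$ and $\omega_Q^*\subset\{|x|\ge R/2\}$.*

*Proof.* (a) A particle in $J(z,\rho)$ with $r_i\ge K\rho$ contains a ball of radius $K\rho$ centred within $(K+1)\rho$ of $z$. Among any three such centres, two are within $\sqrt3(K+1)\rho<2K\rho$ of each other. So there are at most two such particles. Also, every ball with $K\rho\le2^{-L}$ is simple, because it meets at most one particle.

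(b) If $h_{Q'}\ge4h_Q$, the centre of the parent of $Q$ is within $9h_{Q'}$ of $z_{Q'}$. The ball of radius $2Kh_Q$ about it then lies in $B(z_{Q'},Kh_{Q'})$ and is simple, a contradiction.

(c) Call $\{i,j\}$ *close* if its gap is at most $\min(r_i,r_j)$. Each $\Omega_j$ that is close to $\Omega_i$ and has $r_j\ge r_i$ contains a ball of radius $r_i$ inside $B(\mathbf x_i,4r_i)$. Hence there are at most $64N$ close pairs.

Suppose that a cube of side $h$ is split. Either some $i\in J_Q$ has $r_i<K^2h$, and then $|z_Q-\mathbf x_i|\le2K^2h$. Or there is no such $i$, and $J_Q$ is a close pair with $|z_Q-z_{ij}|<K^2h$. Thus at most $CN$ cubes are split on each of the $C_mL$ levels.

Each set $J_Q$ is obtained by scanning that of the parent. A particle with $r_i<K^2h$ occurs in at most $C$ sets on level $h$, and each set contains at most two larger particles. A level therefore costs $CN$ operations. By (b), the overlaps are found by $C$ descents of the tree per leaf.

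(d) If $J_Q$ is empty then $Kh_Q<|z_Q-\mathbf x_1|\le2R$. Otherwise $K^2h_Q\le2^L$. So $h_Q\le2R/K$ in both cases. An outer leaf has $|z_Q|\ge R-4h_Q$, which gives the inclusion. The ball of its parent is not simple, so it meets a particle, and this forces $h_Q\ge cR$. ∎

Inside a simple ball, one map flattens both spheres.

**Lemma 3.4.** *Let $B(z,\rho)$ be simple, and let $\partial\Omega_i$ meet its closure. Choose coordinates and units with $z=0$, $\rho=1$ and $\mathbf x_i$ on the negative third axis. If $J(z,\rho)=\{i\}$, put $s=q_i$. If $J(z,\rho)=\{i,j\}$, put $\tau=g_{ij}(0)$ and $s=\tau q_i/g_{ij}$. Then, on the complex ball $|x|<4$,*
$$g_{ij}/\tau=1+O(1/K),\qquad\Phi(x):=(x_1,x_2,s(x)-s(0))=x+O(1/K).$$
*The map $\Phi$ has a holomorphic inverse on $|y|<2$, with derivative $I+O(1/K)$. In the coordinates $y=\Phi(x)$, the particles are $\Omega_i=\{y_3<t_i\}$ and $\Omega_j=\{y_3>t_j\}$, where $t_i=-s(0)$ and $t_j=t_i+\tau$.*

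*Proof.* Since $r_i\ge K$ and $\big||\mathbf x_i|-r_i\big|\le1$, we have $|q_i(0)|\le2$ and $q_i=q_i(0)+x_3+O(1/K)$. The estimate for $g_{ij}$ follows from (3.3) and $|z_{ij}|\ge K$. Together they give the estimate for $\Phi$, and Cauchy's estimates give the inverse. Finally,
$$y_3-t_i=\tau q_i/g_{ij},\qquad y_3-t_j=-\tau q_j/g_{ij},\tag{3.4}$$
with $y_3-t_i=q_i$ in the case of one particle. ∎

### 3.3. The Approximate Forces

Write $\xi=(x-z_Q)/h_Q$ and $\psi_Q=\prod_{k=1}^3\min(1,\max(0,2-2|\xi_k|))$. Order the leaves arbitrarily and set
$$\varphi_Q=\psi_Q\prod_{Q'<Q}(1-\psi_{Q'}).$$
Then $0\le\varphi_Q\le1$, $\varphi_Q$ vanishes outside $\omega_Q$, and $|\nabla\varphi_Q|\le C/h_Q$. Moreover $\sum_Q\varphi_Q=1$ on $Q_0$, because $\psi_Q=1$ on $Q$.

A leaf is *double* if $\omega_Q$ meets two spheres $\partial\Omega_i$ and $\partial\Omega_j$. For such a leaf put
$$\theta_{ij}=(q_j-q_j^-+q_i^-)/g_{ij}.$$
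This function equals $1$ in $\Omega_i$, $0$ in $\Omega_j$ and $q_j/g_{ij}$ between them. Also $\theta_{ij}+\theta_{ji}=1$.

**Definition 3.5 (Local generators).** Let $p\ge1$. The generators of an inner leaf $Q$ are the following functions on $\omega_Q^*$:
$$\xi^\alpha,\qquad h_Q^{-1}q_i^-\xi^\alpha\qquad(|\alpha|\le p,\ i\in J_Q),$$
together with $\theta_{ij}$ and $\theta_{ji}$ if $Q$ is double. The *coarse* generators are $\theta_{ij},\theta_{ji}$ for a double leaf, and the constant $1$ otherwise. Outer leaves have no generators.

The generators need not be independent. A vector $\mathbf v$ of coefficients, with Euclidean norm $|\mathbf v|$, defines local functions $v_Q$, with $v_Q=0$ on outer leaves. It also defines a Lipschitz function $\mathcal I\mathbf v=\sum_Q\varphi_Qv_Q$ supported in $Q_0$. Set
$$|v|_Q^2=\int_{\omega_Q^*}\kappa|\nabla v|^2,\qquad\|v\|_Q^2=|v|_Q^2+h_Q^{-2}\int_{\omega_Q}\kappa v^2.$$
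Here and below, $\omega_Q$ and $\omega_Q^*$ are intersected with $Q_0$. The product rule and Lemma 3.3(b) show that $w=\sum_Q\varphi_Qw_Q$ satisfies, for any $w_Q\in H^1(\omega_Q^*)$,
$$\int_{Q_0}\kappa|\nabla w|^2+\sum_Q\|w\|_Q^2\le C\sum_Q\|w_Q\|_Q^2.\tag{3.5}$$

**Definition 3.6 (Discrete problem and approximate forces).** For $\eta>0$, define a symmetric matrix $\mathsf A$ and a vector $\mathbf b$ by
$$\mathbf v^T\mathsf A\mathbf v=a(\mathcal I\mathbf v)+\sum_Q\|v_Q-\mathcal I\mathbf v\|_Q^2+\eta^2|\mathbf v|^2,\qquad\mathbf b^T\mathbf v=f(\mathcal I\mathbf v).$$
The discrete solution is $\mathbf u=\mathsf A^{-1}\mathbf b$.

Let $\chi_i=\sum_Q\varphi_Q\chi_{i,Q}$. Here $\chi_{i,Q}$ equals $\theta_{ij}$ if $\omega_Q$ meets $\partial\Omega_i$ and another sphere $\partial\Omega_j$, equals $1$ if it meets only $\partial\Omega_i$, and equals $0$ otherwise. The approximate forces and energy are
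$$F_i[\mathbf v]=-\int_{\Omega_0}T(\mathcal I\mathbf v)\nabla\chi_i,\qquad\mathcal E[\mathbf v]=\tfrac12\mathbf b^T\mathbf v.$$

The function $\chi_i$ is admissible in (3.2). By Lemma 3.3(a), Lemma 3.4 and (3.3), it satisfies $\|\nabla\chi_i\|_\infty\le2^{CL}$.

## 4. Error Analysis for the Electrostatic Forces

### 4.1. Main Results and Discussion

**Theorem 4.1 (Nearly linear computation of all forces).** *There are an absolute constant $C$ and a randomised algorithm with the following property. Given $L$ and any configuration of $N$ spheres of range $L$, touching or not, the algorithm returns $\widetilde F_1,\dots,\widetilde F_N$ and $\widetilde{\mathcal E}$ such that*
$$\max_i|\widetilde F_i-F_i|\le2^{-L},\qquad|\widetilde{\mathcal E}-\mathcal E|\le2^{-L}.$$
*Its expected number of operations is at most $CNL^C$. Randomness affects only the running time.*

If $\kappa_i=\infty$ for some $i$, the potential is defined by (2.1) on the space of functions that are constant on each such particle. The forces are then defined by (3.2).

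**Corollary 4.2 (Perfect conductors).** *For $L$-separated configurations, Theorem 4.1 remains true if any of the $\kappa_i$ are infinite.*

These results are proved in Section 5.3. They rest on the following error estimate.

**Theorem 4.3 (Exponential accuracy).** *There is an absolute constant $m$ such that the following holds for every integer $m'$ above an absolute threshold. Put*
$$R=2^{mL},\qquad p=m'L,\qquad\eta=2^{-m'L}.$$
*For every $L$-separated configuration and every $\mathbf v$ with $\|\mathbf v-\mathbf u\|_{\mathsf A}\le R^{-1}$,*
$$\max_i|F_i[\mathbf v]-F_i|+|\mathcal E[\mathbf v]-\mathcal E|\le2^{-L-1}.$$
*The number of unknowns is $O(NL^4)$.*

**Remark 4.4 (Comparison with [14]).** The estimate in [14] controls the sum of the errors relative to norms of the charges. Theorem 4.1 controls each force separately. Running it with $2L$ in place of $L$ gives relative error $2^{-L}$ for every force of size at least $2^{-L}$. The price is a logarithmic factor. Since $L\ge c\log N$, the cost is $N(\log N)^{O(1)}$, and not $O(N)$, even under A1–A3.

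**Remark 4.5 (Spherical harmonics do not suffice).** Take an uncharged unit sphere with $\kappa_1=2$. At centre distance $d=1+2\epsilon$, place a sphere of radius $\epsilon$ with $\kappa_2=1$ and uniform unit charge. Separation of variables gives
$$|F_2|=\frac1{4\pi}\sum_{\ell\ge1}\frac{\ell(\ell+1)}{3\ell+1}\,d^{-2\ell-3}\ge c\epsilon^{-2}.$$
The method of [14, 18] returns the partial sum up to degree $\ell_{\max}$, which is at most $C\ell_{\max}^2$. One correct digit thus requires $\ell_{\max}\ge c/\epsilon$. In contrast, this configuration has range $O(\log(1/\epsilon))$.

### 4.2. Auxiliary Lemma and Proof of the Error Estimate

In the next lemma, the size of the functions may depend polynomially on the contrast and on the inverse gap. The essential point is that the radius of analyticity depends on neither.

**Lemma 4.6 (Local structure of the potential).** *There is $c_0>0$, independent of $K$ for large $K$, with the following property. For every leaf $Q$, with $\rho=Kh_Q$,*
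$$u=H+\sum_{k\in J_Q}\rho^{-1}q_k^-W_k\qquad\text{in }B(z_Q,c_0\rho),$$
*where $H$ and $W_k$ are holomorphic and bounded by $2^{CL}$ in the complex ball with the same centre and radius.*

*Proof.* By Poisson's formula, a harmonic function in a ball extends holomorphically to a complex ball of a fixed fraction of the radius, with a bound in terms of its mean square. Together with Lemma 2.2, this settles the case in which no sphere meets $B(z_Q,\rho)$.

Otherwise $c2^{-L}\le\rho\le2^L$, and rescaling to $\rho=1$ costs a factor $2^{CL}$. We use the coordinates of Lemma 3.4. All radii chosen below are independent of $K$.

On $\mathcal D=(-\frac14,\frac14)^3$, the function $\tilde u=u\circ\Phi^{-1}$ satisfies, for $v\in H_0^1(\mathcal D)$,
$$\int\kappa(y_3)M\nabla\tilde u\cdot\nabla v=\sum_k\int_{y_3=t_k}\tilde\sigma_kv,\qquad\int M\nabla\tilde u\cdot\nabla v=\sum_k\int_{y_3=t_k}\tilde\nu_kv.\tag{4.1}$$
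The second identity is $-\Delta u=\nu$ in the new coordinates. The matrix $M=I+O(1/K)$ is holomorphic for $|y|<2$. The densities $\tilde\sigma_k$ of the planes that meet $\mathcal D$ are holomorphic and bounded by $2^{CL}$ for $|y'|<1$, where $y'=(y_1,y_2)$.

*Step 1: complex tangential translations.* Fix $\beta\in C_c^\infty(\mathcal D)$ equal to $1$ on $[-\frac18,\frac18]^3$. For small $e\in\mathbb R^2\times\{0\}$, the map $Y_e(y)=y+\beta(y)e$ is a diffeomorphism of $\mathcal D$ that preserves $y_3$. Hence $u_e=\tilde u\circ Y_e$ satisfies $u_e-\tilde u\in H_0^1(\mathcal D)$. It solves the first equation of (4.1) with the *same* function $\kappa(y_3)$ and with
$$M_e=\det(DY_e)\,DY_e^{-1}(M\circ Y_e)DY_e^{-T},\qquad\tilde\sigma_{k,e}=\det(DY_e)\,\tilde\sigma_k\circ Y_e.$$

These expressions are holomorphic in $e\in\mathbb C^2\times\{0\}$, and $\|M_e-I\|_\infty\le\frac12$ for $|e|\le c_1$. The associated form is therefore bounded by $\frac32$ and coercive with constant $\frac12$ in the norm $(\int\kappa|\nabla v|^2)^{1/2}$, for any contrast. By the Lax–Milgram lemma, $e\mapsto u_e$ extends holomorphically to $|e|<c_1$, with $\|u_e\|_{H^1(\mathcal D)}\le2^{CL}$.

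*Step 2: the induced charge is analytic.* Suppose that $|t_k|\le\frac1{16}$. Choose a cutoff $\vartheta(y_3)$ supported in $(-\frac18,\frac18)$ that equals $1$ at $t_k$ and $0$ on the other plane. By (3.3) we have $\tau\ge2^{-2L}$, so we can take $|\vartheta'|\le2^{CL}$. For $\psi\in C_c^\infty((-\frac18,\frac18)^2)$ and small real $e$, the second identity of (4.1) gives
$$\langle\tilde\nu_k(\cdot+e),\psi\rangle=\int M(y+e)\nabla u_e\cdot\nabla\big(\psi(y')\vartheta(y_3)\big).$$

The right side is holomorphic for $|e|<c_1$ and is bounded by $2^{CL}\|\psi\|_{H^1}$. Cauchy's inequalities yield
$$\|\partial^\alpha\tilde\nu_k\|_{H^{-1}}\le2^{CL}\alpha!\,(2/c_1)^{|\alpha|}.$$
By Sobolev embedding, the $H^{-1}$ norms of the derivatives of order at most three control the supremum on a smaller square. Hence $\tilde\nu_k$ is holomorphic and bounded by $2^{CL}$ in a complex ball of fixed radius about $0$.

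*Step 3: removing the kinks.* By Theorem 2.4, there is a fixed $c_2\le\frac1{16}$ and a solution $w_k$ of
$$\nabla\cdot(M\nabla w_k)=0,\qquad w_k=0\ \text{ and }\ M_{33}\partial_3w_k=\pm\tilde\nu_k\ \text{ on }y_3=t_k,$$
which is holomorphic and bounded by $2^{CL}$ in the complex ball of radius $4c_2$ about $(0,0,t_k)$. We take the plus sign for the lower particle and the minus sign for the upper one.

Let $\sum'$ denote the sum over those $k$ with $|t_k|\le c_2$. The other planes miss $B(0,c_2)$. In that ball, Green's formula and (4.1) show that
$$H=\tilde u-{\sum}'\,\mathbf 1_{\Omega_k}w_k$$
is an $H^1$ solution of $\nabla\cdot(M\nabla H)=0$. So $H$ is harmonic in the variable $x$, and it has the required extension.

Finally, $w_k/(y_3-t_k)$ is holomorphic and bounded by $2^{CL}$ in a smaller ball. By (3.4), $w_k=q_kW_k$ with $W_k$ as claimed, and then $\mathbf 1_{\Omega_k}w_k=q_k^-W_k$. For the remaining $k$ we take $W_k=0$. ∎

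We now fix $K$ so large that the preceding arguments apply, that $c_0K\ge100$, and that $\Phi$ and $\Phi^{-1}$ have Lipschitz constants at most $1.1$ on the real unit ball.

*Proof of Theorem 4.3.* Consider the functional
$$\mathcal J(\mathbf v)=a(u-\mathcal I\mathbf v)+\sum_Q\|v_Q-\mathcal I\mathbf v\|_Q^2+\eta^2|\mathbf v|^2.$$
By (2.1) it equals $\mathbf v^T\mathsf A\mathbf v-2\mathbf b^T\mathbf v+a(u)$. Therefore
$$\mathcal J(\mathbf v)=\min\mathcal J+\|\mathbf v-\mathbf u\|_{\mathsf A}^2.\tag{4.2}$$

On $Q_0$ we have $u-\mathcal I\mathbf w=\sum_Q\varphi_Q(u-w_Q)$. So (3.5) gives, for every $\mathbf w$,
$$\mathcal J(\mathbf w)\le\int_{\mathbb R^3\setminus Q_0}|\nabla u|^2+C\sum_Q\|u-w_Q\|_Q^2+\eta^2|\mathbf w|^2.$$
By Lemma 2.2 and Lemma 3.3(d), the integral and the outer leaves together contribute at most $2^{CL}/R$.

On an inner leaf, define $w_Q$ by replacing $H$ and $W_k$ in Lemma 4.6 with their Taylor polynomials of degree $p$ in $\xi$. These functions are holomorphic for $|\xi|<100$, so the coefficient of $\xi^\alpha$ is at most $2^{CL}50^{-|\alpha|}$. Since $|\xi_k|\le4$ on $\omega_Q^*$, we get $\|u-w_Q\|_Q\le2^{C_mL-p}$ and $|\mathbf w|\le2^{C_mL}$. Thus
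$$\min\mathcal J\le2^{CL}/R+2^{C_mL}(4^{-p}+\eta^2).$$

For $m'$ large in terms of $m$, the last term is at most $1/R$. Then (4.2) gives $\|\nabla(u-\mathcal I\mathbf v)\|_{L^2}\le2^{CL}R^{-1/2}$. By (3.2),
$$|F_i[\mathbf v]-F_i|\le C\|\nabla\chi_i\|_\infty\|\nabla(u-\mathcal I\mathbf v)\|_{L^2}\big(\|\nabla u\|_{L^2}+\|\nabla\mathcal I\mathbf v\|_{L^2}\big)\le2^{CL}R^{-1/2}.$$
The same bound holds for the energy. The last constant $C$ does not depend on $m$, so a large absolute $m$ proves the estimate. The number of unknowns follows from Lemma 3.3(c). ∎

## 5. Solution Strategy and Complexity Analysis

### 5.1. A Network Preconditioner

The coarse generators control every local function, with a constant that is independent of the contrast and the gap.

**Lemma 5.1.** *For every inner leaf $Q$ and every $v\in H^1(\omega_Q^*)$, there is a combination $\Pi v$ of the coarse generators of $Q$ with*
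$$\|v-\Pi v\|_Q\le C|v|_Q.$$
*Its coefficients are bounded by $2^{CL}\|v\|_Q$.*

*Proof.* Write $h=h_Q$. If $\omega_Q$ meets no sphere, then $\kappa$ is constant on it, and we let $\Pi v$ be the mean of $v$ over $\omega_Q$.

Otherwise we use the map $\Phi$ of Lemma 3.4 in the original units, so that $\tau=g_{ij}(z_Q)$. The cube $\mathcal D=(-2h,2h)^3$ contains $\Phi(\omega_Q)$, and $\Phi^{-1}(\mathcal D)\subset\omega_Q^*$. The planes cut $\mathcal D$ into at most three boxes, and $\kappa$ is constant on each.

For a sphere $\partial\Omega_k$ that meets $\omega_Q$, let $\bar v_k$ be the mean of $v$ over $\mathcal D\cap\{y_3=t_k\}$. Let $X$ be a box having this set as a face. Scaling $X$ to the unit cube shows that
$$\int_X|v-\bar v_k|^2\le Ch^2\int_X|\nabla v|^2,\tag{5.1}$$
however thin $X$ is. We may multiply (5.1) by the value of $\kappa$ on $X$.

If $\omega_Q$ meets only $\partial\Omega_i$, then $\Phi(\omega_Q)$ is covered by the two closed boxes adjacent to that plane. So $\Pi v=\bar v_i$ works.

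If $Q$ is double, take $\Pi v=\bar v_i\theta_{ij}+\bar v_j\theta_{ji}$. This equals $\bar v_i$ and $\bar v_j$ on the two outer boxes and lies between them on the middle box. Hence (5.1) bounds the $L^2$ part of $\|v-\Pi v\|_Q$. Between the spheres, (3.4) gives $\theta_{ij}=1-(y_3-t_i)/\tau$. So $|\theta_{ij}|_Q^2\le Ch^2/\tau$. Integrating $\partial_3v$ across the middle box, where $\kappa=1$, gives $(\bar v_i-\bar v_j)^2\le C\tau h^{-2}|v|_Q^2$. Therefore $|\Pi v|_Q\le C|v|_Q$.

The unweighted trace and Poincaré inequalities bound each mean by $Ch^{-3/2}(\|v\|_{L^2(\omega_Q)}+h\|\nabla v\|_{L^2(\omega_Q^*)})$. This proves the last claim. ∎

Let $\mathbf c$ be a vector of coefficients of coarse generators, and let $\mathsf Z\mathbf c$ be its extension by zero. For each phase $\Omega_k$ that meets $\omega_Q$, define $c_{Q,k}$ as follows.

- If $Q$ is outer, $c_{Q,k}=0$.
- If $Q$ is inner and not double, $c_{Q,k}$ is its only coarse coefficient.
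- If $Q$ is double with indices $i<j$, then $c_{Q,i}=c_{Q,0}$ is the coefficient of $\theta_{ij}$, and $c_{Q,j}$ is that of $\theta_{ji}$.

Define the symmetric matrix $\mathsf G$ by
$$\mathbf c^T\mathsf G\mathbf c=\sum_{Q\text{ double}}|\theta_{ij}|_Q^2(c_{Q,i}-c_{Q,j})^2+\sum_{Q,Q',k}\frac{\kappa_k|\omega_Q\cap\omega_{Q'}\cap\Omega_k|}{h_Q^2}(c_{Q,k}-c_{Q',k})^2+\eta^2|\mathbf c|^2.$$
It is a weighted graph Laplacian plus a positive diagonal, and it has at most $C_mNL$ non-zero entries. Let $\mathsf D$ be the block diagonal part of $\mathsf A$, with one block for each leaf.

**Theorem 5.2.** *If $\eta\le2^{-C_mL}$, then $\mathsf B=\mathsf D^{-1}+\mathsf Z\mathsf G^{-1}\mathsf Z^T$ satisfies*
$$c\,\mathsf A\le\mathsf B^{-1}\le C\,\mathsf A,$$
*where $c$ and $C$ are absolute constants.*

*Proof.* We write $\approx$ for equivalence up to absolute constants.

*Step 1: a local form of $\mathsf A$.* We claim that
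$$\mathbf v^T\mathsf A\mathbf v\approx\sum_Q|v_Q|_Q^2+\sum_{Q,Q'}h_Q^{-2}\int_{\omega_Q\cap\omega_{Q'}}\kappa(v_Q-v_{Q'})^2+\eta^2|\mathbf v|^2.\tag{5.2}$$
The right side is bounded by the left on inserting $\mathcal I\mathbf v$ in each term and using Lemma 3.3(b). The converse follows from the same lemma and the identities, valid on $\omega_Q$,
$$\mathcal I\mathbf v-v_Q=\sum_{Q'}\varphi_{Q'}(v_{Q'}-v_Q),\qquad\nabla\mathcal I\mathbf v=\sum_{Q'}\big(\varphi_{Q'}\nabla v_{Q'}+(v_{Q'}-v_Q)\nabla\varphi_{Q'}\big).$$

*Step 2: the coarse problem.* Let $\mathbf v=\mathsf Z\mathbf c$. The first sum in (5.2) is then the first sum in $\mathbf c^T\mathsf G\mathbf c$. Moreover $v_Q=c_{Q,k}$ on $\omega_Q\cap\Omega_k$, unless $Q$ is double and $k=0$. In that case $\tau\le4h_Q$, so $|\nabla\theta_{ij}|\ge c/h_Q$ on $\omega_Q\cap\Omega_0$, and
$$h_Q^{-2}\int_{\omega_Q\cap\Omega_0}(v_Q-c_{Q,0})^2\le C|\theta_{ij}|_Q^2(c_{Q,i}-c_{Q,j})^2.$$
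The triangle inequality now gives $\mathsf Z^T\mathsf A\mathsf Z\approx\mathsf G$.

*Step 3: the two-level estimate.* We use the additive Schwarz identity [22, Chapter 2]
$$\mathbf v^T\mathsf B^{-1}\mathbf v=\min\{\mathbf c^T\mathsf G\mathbf c+\mathbf w^T\mathsf D\mathbf w:\ \mathbf v=\mathsf Z\mathbf c+\mathbf w\}.$$
Each block row of $\mathsf A$ has at most $C$ non-zero blocks, so $\mathsf A\le C\mathsf D$. Together with Step 2, this gives $\mathsf A\le C\mathsf B^{-1}$.

Conversely, given $\mathbf v$, let $\mathbf c$ collect the coefficients of the functions $\Pi v_Q$, and put $\mathbf w=\mathbf v-\mathsf Z\mathbf c$. Lemma 5.1 and Poincaré's inequality for $\mathcal I\mathbf v\in H_0^1(Q_0)$ give
$$|\mathbf c|^2\le2^{CL}\sum_Q\big(\|v_Q-\mathcal I\mathbf v\|_Q^2+\|\mathcal I\mathbf v\|_Q^2\big)\le2^{C_mL}\,\mathbf v^T\mathsf A\mathbf v.$$
Hence $\eta^2|\mathbf w|^2\le C\mathbf v^T\mathsf A\mathbf v$. Applying (3.5) to one leaf at a time, then Lemma 5.1 and (5.2), we obtain
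$$\mathbf w^T\mathsf D\mathbf w\le C\sum_Q\|v_Q-\Pi v_Q\|_Q^2+\eta^2|\mathbf w|^2\le C\mathbf v^T\mathsf A\mathbf v.$$
Finally, $\mathbf c^T\mathsf G\mathbf c\le C\|\mathbf v-\mathbf w\|_{\mathsf A}^2\le C\mathbf v^T\mathsf A\mathbf v$. ∎

From now on, $m$ and $m'$ are fixed absolute constants for which Theorems 4.3 and 5.2 hold.

### 5.2. Evaluation of the Integrals

**Lemma 5.3.** *Let $X$ be an axis-parallel box. The integral of a monomial $\zeta^\alpha$ over $X\cap B(0,1)$ can be computed with error $2^{-n}$ in $(n+|\alpha|)^{O(1)}$ operations.*

*Proof.* By clipping, splitting and reflecting, we may assume that $X=\prod_k[a_k,b_k]\subset[0,1]^3$. The substitution $t_k=\zeta_k^2$ turns the integral into
$$\frac18\int_0^1(f_1*f_2*f_3)(t)\,dt,\qquad f_k(t)=t^{(\alpha_k-1)/2}\,\mathbf 1_{[a_k^2,b_k^2]}(t),$$
where $\|f_k\|_{L^1}\le2$. If $\alpha_k$ is odd, $f_k$ is piecewise polynomial. Otherwise discard $t<4^{-n}$. On each interval $[4^{-j-1},4^{-j}]$ with $j<n$, truncate the binomial series of $t^{-1/2}=2^j(1-(1-4^jt))^{-1/2}$ after $Cn$ terms. The $L^1$ error is at most $C2^{-n}$.

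The resulting piecewise polynomials are sums of polynomially many truncated powers. These are convolved exactly by the formula
$$(t-a)_+^k*(t-b)_+^l=\frac{k!\,l!}{(k+l+1)!}(t-a-b)_+^{k+l+1}.$$
Increasing $n$ by a constant completes the proof. ∎

**Lemma 5.4.** *For any fixed $C_1$, the entries of $\mathsf A$, $\mathbf b$ and the weights of $\mathsf G$ can be computed with error $2^{-C_1L}$ in $NL^{O(1)}$ operations. The same holds for all the $F_i[\mathbf v]$, provided that $|\mathbf v|\le2^{O(L)}$.*

*Proof.* The divergence theorem gives
$$\int_{\partial\Omega_i}\sigma v=\int_{\Omega_i}\nabla\cdot\big(\sigma v\,(x-\mathbf x_i)/r_i\big),$$
with $\sigma$ extended as a polynomial. So only volume integrals occur.

Cut each leaf into $64$ equal cells. By Lemma 3.3(b), each $\omega_Q$ and $\omega_Q^*$ is a union of cells, and each $\varphi_Q$ is a polynomial of bounded degree on each cell. A cell meets at most two particles. It contributes to $O(L^6)$ entries and to at most $C$ forces.

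On the part of a cell that lies in one phase, each integrand is a polynomial of degree $O(L)$ in the scaled coordinates of the cell. Its coefficients are of size $2^{O(L)}$, and it may be multiplied by a bounded number of factors $1/g_{ij}$. By Lemma 3.4, each such factor can be replaced on the whole cell by $O(L)$ terms of the geometric series $\tau^{-1}\sum_k(1-g_{ij}/\tau)^k$.

An integral over the exterior part of a cell is the integral over the cell minus the integrals over its parts inside particles. Only polynomials over intersections of a cell with one ball remain. Written in the variable $(x-\mathbf x_i)/r_i$, they have coefficients of size $2^{O(L^2)}$. We apply Lemma 5.3 with $n=O(L^2)$. ∎

### 5.3. Computing the Electrostatic Forces

*Proof of Theorem 4.1.* The algorithm has five steps.

**Step 1: open the contacts.** Replace each $\mathbf x_i$ by $(1+\delta)\mathbf x_i$, with $\delta=2^{-CL}$ chosen so that the change in Proposition 3.1 is at most $2^{-L-1}$. All gaps are now at least $\delta2^{-L}$, so the new configuration is $L'$-separated for some $L'$ with $L+1\le L'\le CL$. It remains to compute its forces and energy with error $2^{-L'}$. We write $L$ for $L'$ from here on.

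**Step 2: build the octree.** By Lemma 3.3 this costs $O(NL^2)$ operations.

**Step 3: assemble.** Use Lemma 5.4 to compute $\mathsf A$, $\mathbf b$ and $\mathsf G$, keeping $\mathsf A$ symmetric and the weights of $\mathsf G$ non-negative. Factorise the diagonal blocks, which have size $O(L^3)$.

We have $\mathsf A\ge\eta^2I$ and $\mathsf G\ge\eta^2I$. Taking $\mathbf v=0$ in (4.2) gives $\|\mathbf u\|_{\mathsf A}^2\le a(u)\le2^{CL}$. Hence, for a large fixed $C_1$, the assembly errors change $\mathbf u$ by at most $1/(4R)$ in the $\mathsf A$-norm. They change the constants in Theorem 5.2 by at most a fixed factor.

**Step 4: solve.** Starting from $\mathbf v=0$, iterate with the computed matrices:
$$\mathbf r=\mathbf b-\mathsf A\mathbf v,\qquad\mathbf v\leftarrow\mathbf v+\varsigma\,(\mathsf D^{-1}\mathbf r+\mathsf Z\mathbf y).$$
Here $\mathbf y$ approximates $\mathbf y_*=\mathsf G^{-1}\mathsf Z^T\mathbf r$ with relative error $\epsilon_0$ in the $\mathsf G$-norm.

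By Theorem 5.2, for a small absolute $\varsigma$, the iteration with $\mathbf y=\mathbf y_*$ contracts the error in the $\mathsf A$-norm by a fixed factor. The inexact solve adds at most $\varsigma$ times
$$\|\mathsf Z(\mathbf y-\mathbf y_*)\|_{\mathsf A}\le C\epsilon_0\|\mathbf y_*\|_{\mathsf G}\le C\epsilon_0(\mathbf r^T\mathsf B\mathbf r)^{1/2}\le C\epsilon_0\|\mathsf A^{-1}\mathbf r\|_{\mathsf A}.$$
So a small absolute $\epsilon_0$ preserves the contraction. After $O(L)$ iterations, the exact matrix and discrete solution satisfy $\|\mathbf v-\mathbf u\|_{\mathsf A}\le1/R$.

Each $\mathbf y$ is supplied by Theorem 2.3 at expected cost $NL^{O(1)}$. Since $\eta^2I\le\mathsf G\le2^{CL}I$, we can request accuracy $2^{-CL}$ and certify the required bound from the residual, repeating the call if necessary. The other work in an iteration is $O(NL^7)$.

**Step 5: evaluate.** We have $|\mathbf v|\le\|\mathbf v\|_{\mathsf A}/\eta\le2^{O(L)}$. So Lemma 5.4 gives all $F_i[\mathbf v]$ and $\mathcal E[\mathbf v]$ with error $2^{-L-1}$. By Theorem 4.3, the total error is at most $2^{-L}$.

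Each step has expected cost $NL^{O(1)}$. ∎

*Proof of Corollary 4.2.* Replace each infinite constant by $\kappa_*\ge1$, and let $u_*$ be the resulting potential. Its energy is at most $2^{CL}$, uniformly in $\kappa_*$. Hence the $L^2$ norm of $\nabla u_*$ over the conductors is at most $2^{CL}\kappa_*^{-1/2}$.

For each conductor, extend $u_*$ minus its mean from that ball, cut the extension off within distance $2^{-L-1}$, and subtract it from $u_*$. This gives a function $\tilde u$ that is constant on each conductor, with $\|\nabla(u_*-\tilde u)\|_{L^2}\le2^{CL}\kappa_*^{-1/2}$.

Both $u$ and $u_*$ satisfy (2.1) for test functions that are constant on the conductors. Testing the difference with $u-\tilde u$ gives $\|\nabla(u-u_*)\|_{L^2}\le2^{CL}\kappa_*^{-1/2}$. By (3.2), the forces and the energies differ by at most $2^{CL}\kappa_*^{-1/2}$. It remains to apply Theorem 4.1 with $\kappa_*=2^{C'L}$ for a large absolute $C'$. ∎

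## 6. Conclusion and Outlook

We have shown that the forces between $N$ dielectric spheres can be computed in time nearly linear in $N$ and polynomial in the number of digits of the data and of the answer. No uniform bounds on the radii, gaps or dielectric constants are needed. Apart from local computations, the work consists of $O(L)$ solves with one sparse graph Laplacian.

This is a complexity theorem in exact arithmetic. We have not optimised the exponent of $L$ or the constant $K$, and we report no numerical experiments. A practical version would need much smaller patches and cheaper quadrature.

The two extensions proposed in [14], to variable dielectric constants and to ionic screening, are not covered here. Neither are non-spherical particles. Lemmas 4.6 and 5.1 rely on the layered coordinates of Lemma 3.4 and make no use of spherical harmonics, so they offer a starting point for these problems.

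## Appendix A. The Forces at Contact

We prove Proposition 3.1. The configuration with centres $(1+\delta)\mathbf x_i$ has range $L+1$, so Lemma 2.2 holds uniformly for $0\le\delta\le1$. We identify its spheres with the original ones by translation and write
$$\mathcal V_\delta=\tfrac12P^{-1}+\mathcal G_\delta,$$
where $\mathcal G_\delta$ contains the interactions between different spheres.

We use the classical two-centre expansion [8]. Take two spheres at centre distance $d\ge r_i+r_j$, with the polar axis along the line of centres. In $L^2$-normalised spherical harmonics, only equal orders $n$ are coupled. The entry between degree $\ell$ on $\partial\Omega_i$ and degree $\ell'$ on $\partial\Omega_j$ is
$$\pm\frac{r_ir_j}{\sqrt{(2\ell+1)(2\ell'+1)}}\;\frac{(\ell+\ell')!}{\sqrt{(\ell+n)!(\ell-n)!(\ell'+n)!(\ell'-n)!}}\;\frac{r_i^\ell r_j^{\ell'}}{d^{\ell+\ell'+1}}.$$
This has two consequences. First, with $r$ denoting multiplication by $r_i$ on $\partial\Omega_i$,
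$$\mathcal G_\delta=(1+\delta)^{-rP}\,\mathcal G_0\,(1+\delta)^{-rP}.\tag{A.1}$$
Second, since $(\ell+n)!(\ell-n)!\ge(\ell!)^2$, the $(i\ell,j\ell')$ block of $P^{1/2}\mathcal G_\delta P^{1/2}$ has norm at most
$$k_{\ell\ell'}=\binom{\ell+\ell'}{\ell}a^\ell b^{\ell'},\qquad a=\frac{r_i}{r_i+r_j},\quad b=1-a.$$

**Lemma A.1.** *For $0\le\delta\le1$, we have $\|[P,\mathcal G_\delta]\mu\|_{1/2}\le2^{CL}\|\mu\|_0$.*

*Proof.* Since $N\le2^{CL}$, it suffices to treat one pair $i\ne j$. Put $\Delta_{\ell\ell'}=(\ell+\frac12)/r_i-(\ell'+\frac12)/r_j$.

For fixed $\ell'$, the numbers $bk_{\ell\ell'}$ form a negative binomial distribution in $\ell$, with mean $(\ell'+1)a/b$ and variance $(\ell'+1)a/b^2$. Under it, $\Delta_{\ell\ell'}$ has mean $\frac1{2r_i}+\frac1{2r_j}$. Therefore
$$\sum_\ell k_{\ell\ell'}\Delta_{\ell\ell'}^2\le2^{CL}(\ell'+1),\qquad\text{while}\qquad\sum_{\ell'}k_{\ell\ell'}=\frac1a\le2^{CL}.$$

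Let $\mu_{\ell'}$ be the $L^2$ norm of the component of degree $\ell'$ of $P^{-1/2}\mu$ on $\partial\Omega_j$. By the Cauchy–Schwarz inequality, the squared norm to be estimated is at most
$$\sum_\ell\Big(\sum_{\ell'}k_{\ell\ell'}|\Delta_{\ell\ell'}|\mu_{\ell'}\Big)^2\le\frac1a\sum_{\ell,\ell'}k_{\ell\ell'}\Delta_{\ell\ell'}^2\mu_{\ell'}^2\le2^{CL}\sum_{\ell'}(\ell'+1)\mu_{\ell'}^2\le2^{CL}\|\mu\|_0^2.\qquad∎$$

*Proof of Proposition 3.1.* Let $\delta>0$ first. The operator $\mathcal G_\delta$ is then smoothing, and the diagonal part of $\mathcal T_\delta$ is a multiplier bounded below by $\frac12$. So the solution $\nu_\delta$ of (2.2) is smooth. Applying $P$ to (2.2) gives
$$\mathcal T_\delta P\nu_\delta=P\sigma-(\kappa-1)\,\mathrm{DtN}\,[P,\mathcal G_\delta]\nu_\delta.$$
Lemmas 2.2 and A.1 yield $\|\nu_\delta\|_{1/2}\le2^{CL}(1+\|\nu_\delta\|_0)$. We also have $\|\nu_\delta\|_0^2\le\|\nu_\delta\|_{1/2}\|\nu_\delta\|_{-1/2}\le2^{CL}\|\nu_\delta\|_{1/2}$. Combining these, and then using $P\mathcal G_\delta=\mathcal G_\delta P+[P,\mathcal G_\delta]$, we find
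$$\|\nu_\delta\|_{1/2}+\|\mathcal G_\delta\nu_\delta\|_{3/2}\le2^{CL}.\tag{A.2}$$

By (A.1), $\partial_\delta\mathcal G_\delta=-(rP\mathcal G_\delta+\mathcal G_\delta rP)/(1+\delta)$. So (A.2) gives $\|(\partial_\delta\mathcal G_\delta)\nu_\delta\|_{1/2}\le2^{CL}$. Differentiating (2.2) and using Lemma 2.2, we obtain
$$\|\partial_\delta\nu_\delta\|_{-1/2}+\|\partial_\delta(\mathcal G_\delta\nu_\delta)\|_{1/2}\le2^{CL}.$$

Thus $\nu_\delta$ converges in $H^{-1/2}$ as $\delta\to0$. By (A.1), $\mathcal G_\delta\to\mathcal G_0$ strongly as operators from $H^{-1/2}$ to $H^{1/2}$. The limit therefore solves (2.2) for $\delta=0$ and equals $\nu_0$. It follows that (A.2) holds for $\delta=0$ as well, and that
$$\|\nu_\delta-\nu_0\|_{-1/2}+\|\mathcal G_\delta\nu_\delta-\mathcal G_0\nu_0\|_{1/2}\le2^{CL}\delta.\tag{A.3}$$

Let $\Gamma$ map a function on $\partial\Omega_i$ to the trace of the gradient of its harmonic extension to $\Omega_i$. It sends degree $\ell$ to degree $\ell-1$ with norm $\sqrt{\ell(2\ell+1)}/r_i$. Hence it maps $H^{s+1}$ to $H^s$ with norm at most $C$ for $s=\pm\frac12$. Definition (3.1) reads
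$$F_i=-\langle\nu_\delta,\Gamma\mathcal G_\delta\nu_\delta\rangle_{\partial\Omega_i},$$
which is well defined by (A.2). Its change between $0$ and $\delta$ is at most
$$C\|\nu_\delta-\nu_0\|_{-1/2}\|\mathcal G_\delta\nu_\delta\|_{3/2}+C\|\nu_0\|_{1/2}\|\mathcal G_\delta\nu_\delta-\mathcal G_0\nu_0\|_{1/2}\le2^{CL}\delta.$$
The bound for $\mathcal E=\frac12\langle\sigma,\mathcal V_\delta\nu_\delta\rangle$ follows directly from (A.3). ∎
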